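\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\dd}{\mathrm d}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\divp}{\operatorname{div}_\pi}\newcommand{\tr}{\operatorname{tr}}

\title{Scaling Limits of Forward Event-Chain Monte Carlo for General Targets:\\ Non-Markovian Limits and a Window of Universality}
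\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forward Event-Chain Monte Carlo (FECMC) is a piecewise deterministic sampler designed to run without global velocity refreshment. For the standard Gaussian target in dimension $d\to\infty$, Shiba and Kamatani showed that its potential process has an Ornstein--Uhlenbeck (OU) limit, which is fastest at refreshment rate $\rho=0$. They expected OU limits for general product targets.

We determine the limit for smooth product targets, including multimodal ones, at every fixed $\rho\ge0$. It is a stationary Gaussian process with an explicit covariance, and in general it is not Markov. For $\rho>0$ it is an OU process only if the target is Gaussian, and for $\rho=0$ only if the one-dimensional potential is Gamma distributed. The OU limit is restored, with universal coefficients, when $1/d\ll\rho\ll1$. In this window it also holds without independence, for every well-conditioned log-concave target whose potential is asymptotically normal at time zero. For product targets the window minimizes the limiting autocorrelation at every lag, and outside the Gamma case it is strictly better than $\rho=0$. Finally, we extend the OU limit at $\rho=0$ to correlated Gaussian targets.
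\end{abstract}

\section{Introduction}

Many samplers based on piecewise deterministic Markov processes (PDMPs) move along straight lines and change direction at random times. The Bouncy Particle Sampler (BPS) of \citet{BVD} reflects the velocity at a bounce, and in general needs global refreshments at a rate $\rho>0$ to be ergodic. Forward Event-Chain Monte Carlo (FECMC), due to \citet{MDS}, redraws the velocity component along the gradient at every bounce and is meant to be run at $\rho=0$. A natural high-dimensional benchmark for both is the potential, or negative log-density, which is among their slowest observables.

For the standard Gaussian target, \citet[Theorems 3.7 and 3.9]{SK} proved that the potential of FECMC converges, on the time scale $d$, to an Ornstein--Uhlenbeck (OU) process. They computed its speed and found that $\rho=0$ is optimal. In their Section~2.2 they state the expectation that the OU limits extend to product targets under integrability conditions, and they raise the question of dependent targets.

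We find the limit for smooth product targets in Theorem~\ref{thm-product}, and the expectation turns out to be false. The potential is one coordinate of an infinite-dimensional OU process, and it is Markov only when it is an eigenvector of the drift. Theorem~\ref{thm-OU} lists all the cases in which this happens. The logistic target simulated by \citet{SK}, for example, has a non-Markovian limit for every fixed $\rho\ge0$.

The OU limit is nevertheless universal when $1/d\ll\rho\ll1$. The sampler then equilibrates on each level set of the potential before the potential itself moves. Theorem~\ref{thm-dependent} proves this for well-conditioned log-concave targets with arbitrary dependence. The same window is optimal for every product target that we consider (Corollary~\ref{cor-optimal}), so the optimality of $\rho=0$ is special to a small family containing the Gaussian. Theorem~\ref{thm-Gaussian} shows that correlated Gaussian targets keep the OU limit at $\rho=0$.

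\section{Background and Setting}

\subsection{Scaling Limits for PDMP Samplers}

Diffusion limits for Markov chain Monte Carlo go back to \citet{RGG}; those for PDMPs are surveyed by \citet{Bierkens}. \citet{BKR} proved the OU limit of the BPS potential for the standard Gaussian target, and showed that single coordinates diffuse with diffusivity $1/\rho$. For more general targets they obtained the limit of the radial momentum on times of order one. \citet{DPBD} showed that, under weaker refreshment, single coordinates of BPS follow randomized Hamiltonian dynamics. Both kinds of coordinate motion enter our limits. Explicit $L^2$ convergence bounds are given by \citet{LW} for BPS and by \citet{EGHLM} for the Forward process, but such bounds do not identify a limit process. To our knowledge, the limit of the FECMC or BPS potential on the time scale $d$ was known only for the standard Gaussian target.

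\subsection{The FECMC Algorithm}

Let $\pi\propto e^{-U}$ be a probability measure on $\R^d$, and let $\mu$ be uniform on $S^{d-1}$. Write $(\cdot|\cdot)$ for the Euclidean inner product, $r_\pm=\max(\pm r,0)$, and
\[g=|\nabla U|,\qquad n=\nabla U/g,\qquad H=\nabla^2U,\qquad R=(v|\nabla U).\]
Decompose a unit velocity as $v=wn+\omega e$, where $\omega=\sqrt{1-w^2}$ and $e$ is a unit vector orthogonal to $n$. The process $Z_t=(X_t,V_t)$ follows $\dot X=V$ and \emph{bounces} at rate $R_+$. A bounce has two independent steps.
\begin{enumerate}
\item Draw $W$ with density $(d-1)w(1-w^2)^{(d-3)/2}$ on $(0,1)$.
\item With probability $q$, put $e'=e-2(e|\epsilon)\epsilon$, where $\epsilon$ is a uniform unit vector in $n^\perp$. Otherwise put $e'=e$.
\end{enumerate}
The new velocity is $-Wn+\sqrt{1-W^2}\,e'$. Step~2 is the orthogonal switch of \citet{MDS} used in the experiments of \citet{SK}. Its probability $q\in[0,1]$ is fixed throughout. In addition, the velocity is redrawn from $\mu$ at rate $\rho_d\ge0$. If $Q$ is the bounce kernel and $\Pi$ is the average over $v\sim\mu$, the generator is
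\[LF=(v|\nabla_xF)+R_+(QF-F)+\rho_d(\Pi F-F).\]

\subsection{Setting and Notation}

We always start from the invariant law $\pi\otimes\mu$, and we study
\[Y_t^d=\frac{U(X_{td})-\pi(U)}{\sqrt d},\qquad t\ge0,\]
as a random element of $C([0,\infty))$. The process of \citet{SK} is $2Y^d$. We assume that $\pi(g^2)/d\to I\in(0,\infty)$ and put $\lambda=\sqrt{I/(2\pi)}$, which is the limiting mean bounce rate. Every bounded sequence $(\rho_d)$ has a subsequence in one of three regimes:
\[\text{(R1) } d\rho_d\to\kappa\in[0,\infty);\qquad
\text{(R2) } d\rho_d\to\infty,\ \rho_d\to0;\qquad
\text{(R3) } \rho_d\to\rho\in(0,\infty).\]
The choice $\rho_d\equiv0$ is (R1) with $\kappa=0$. In (R1) and (R2) we put $\rho=0$ and $D=\lambda$. In (R3) we put
\begin{equation}\label{eq-D}
D=\lambda\left(1-\frac{\big(\varrho^2-\varrho\sqrt{\pi/2}+\Omega\big)^2}{\varrho^4\,\Omega(2-\Omega)}\right),\qquad
\varrho=\frac\rho{\sqrt I},\qquad \Omega=1-\E e^{-\varrho\tau},
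\end{equation}
where $\tau$ has the Rayleigh density $te^{-t^2/2}$ on $(0,\infty)$. For $I=1$, $8D$ is the coefficient $\sigma_F^2(\rho)$ computed by \citet[Theorem~4.1]{SK}.

\section{Scaling Analysis of FECMC}

\subsection{Product Targets}

\begin{assumption}\label{ass}
$U(x)=\sum_{i\le d}u(x_i)$, where $u$ is smooth, has finitely many critical points, and has polynomial growth together with each of its derivatives. The probability measure $\pi_1\propto e^{-u}$ has moments of all orders, and $\pi_1(|u'|^{-\alpha})<\infty$ for some $\alpha>0$.
\end{assumption}

The conditions on $\pi_1$ hold if $e^{-u}$ is integrable, the critical points have finite order, and $\liminf_{|x|\to\infty}|u'(x)|>0$. No convexity is required. Here $I=\pi_1(u'^2)=\pi_1(u'')$. We write $u_0=u-\pi_1(u)$ and $\varsigma^2=\pi_1(u_0^2)$.

The limit is described on the phase space $(x,p)\in\R^2$ of one coordinate. Let $\gamma=N(0,1)$ and $\nu=\pi_1\otimes\gamma$, and let $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(\nu)$. Put
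\[h=u(x)+p^2/2,\qquad A=p\,\partial_x-u'(x)\,\partial_p,\qquad a=A(pu')=p^2u''-u'^2.\]
Thus $A$ generates the Hamiltonian flow of $h$, and $\ker A$ consists of the $L^2$ functions that are constant along orbits. Let $P$ be the orthogonal projection onto $\cH=\{1,p^2,pu'\}^\perp$. For $f\in\cH$ set $c(f)=-\ip fa/I$, so that $c(u_0)=1$. A bar denotes the average over $p\sim\gamma$.

Define a closed subspace $\cK\subset\cH$ and a quadratic form $\cE$ on it by
\begin{equation}\label{eq-forms}
\begin{array}{lll}
\text{(R1)}&\cK=P\ker A,&\cE(f)=\lambda c(f)^2+2q\lambda\|\partial_pf\|^2+\kappa\|f-\bar f\|^2,\\[2pt]
\text{(R2)}&\cK=\R u_0,&\cE(f)=\lambda c(f)^2,\\[2pt]
\text{(R3)}&\cK=\{f=f(x):\pi_1(f)=0\},&\cE(f)=Dc(f)^2+\rho^{-1}\|f'-c(f)u'\|^2.
\end{array}
\end{equation}
The domain consists of all $f\in\cK$ for which the derivatives that occur are in $L^2(\nu)$. The form is closed and densely defined (see Lemma~\ref{lem-slow} for (R1)). Let $\cG\ge0$ be the associated self-adjoint operator on $\cK$. In each case $u_0\in\cK$; in (R1), $u_0=Ph$.

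\begin{theorem}[Scaling Limit for Product Targets]\label{thm-product}
Suppose that Assumption~\ref{ass} and one of (R1)--(R3) hold. Then $(Y^d)$ is tight, and
\[\E[Y_0^dY_t^d]\longrightarrow C(t):=\ip{u_0}{e^{-t\cG}u_0},\qquad t\ge0.\]
In (R1) with $\kappa=0$, in (R2) and in (R3), $Y^d$ converges in law to the centered stationary Gaussian process with covariance $C$. In particular, this holds for every fixed $\rho\ge0$.
\end{theorem}

In (R2) the limit is the stationary solution of
\begin{equation}\label{eq-OU}
\dd Y_t=-\frac{\lambda}{\varsigma^2}\,Y_t\,\dd t+\sqrt{2\lambda}\,\dd B_t.
\end{equation}

\begin{remark}[The Standard Gaussian Target]
For $u=x^2/2$ we have $Pa=-2u_0$, and so $\cG u_0=2Du_0$ in every regime. This recovers Theorems~3.7 and~3.9 of \citet{SK}.
\end{remark}

\subsection{Dependent Targets}

\begin{theorem}[Universality in the Window]\label{thm-dependent}
Let $U=U^d$ be smooth, with the eigenvalues of $\nabla^2U$ in a fixed interval $[m,M]\subset(0,\infty)$, and suppose that (R2) holds. If $Y^d_0$ converges in law to $N(0,\varsigma^2)$, then $\varsigma>0$ and $Y^d$ converges in law to the stationary OU process \eqref{eq-OU}.
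\end{theorem}

The hypothesis on $Y_0^d$ concerns the target alone, and it is necessary for the conclusion. Nothing is assumed about the dependence structure or the size of third derivatives. Remark~\ref{rem-sharp} shows that the window cannot be enlarged for this class. For Gaussian targets, however, no refreshment is needed.

\begin{theorem}[Correlated Gaussian Targets when $\rho=0$]\label{thm-Gaussian}
Let $\pi=N(0,H_d^{-1})$, where $\sup_d\|H_d\|_{\rm op}<\infty$, $\tr H_d/d\to I>0$ and $\tr H_d^{-1}=o(d^2)$. If $\rho_d\equiv0$, then $Y^d$ converges in law to the stationary OU process \eqref{eq-OU} with $\varsigma^2=1/2$.
\end{theorem}

This covers the equicorrelated target simulated by \citet{SK}. A common correlation $\theta\in[0,1)$ gives $I=1/(1-\theta)$, so the limit runs $(1-\theta)^{-1/2}$ times faster than for independent coordinates.

\subsection{Proof Strategy}

For a product target we follow all the fluctuation fields $d^{-1/2}\sum_i\phi(x_i,\sqrt d\,e_i)$, with $\phi$ centered. Using $e$ in place of $v$ makes these fields insensitive to Step~1 of a bounce. When $\rho=0$ there are three time scales. The radial momentum $R$ mixes on times of order $1$. On times of order $\sqrt d$ the fields rotate under $PAP$. On times of order $d$ only the kernel of this operator survives. Its evolution contains a quadratic term, which we remove with a commutator identity (Lemma~\ref{lem-quadratic}).

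For a dependent target we instead write the unwanted part of the drift as the divergence of a vector field that is almost tangent to the level sets of $U$. Currents along level sets are fast in (R2), so this part averages out.

The limiting radial process, its resolvent and formula \eqref{eq-D} are due to \citet{SK}, who build on \citet{BKR}. The general tools are classical. We use perturbed test functions \citep{EK}, the Boltzmann--Gibbs approach to equilibrium fluctuations \citep[Chapter~11]{KL}, resolvent estimates \citep{KV}, forward and backward martingales \citep{LZ}, and averaging on the graph of orbits \citep[Chapter~8]{FW}. Appendix~\ref{app-A} contains estimates common to all targets. Appendix~\ref{app-B} proves Theorem~\ref{thm-product}, Appendix~\ref{app-C} proves Theorems~\ref{thm-dependent} and~\ref{thm-Gaussian}, and Appendix~\ref{app-D} proves the results of the next section.

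\section{Markov Property and Efficiency}

\subsection{Targets with an OU Limit}

We call $u$ \emph{of Gamma type} if the Lebesgue measure of $\{u\le\min u+y\}$ is proportional to a power of $y>0$. Equivalently, $u-\min u$ has a Gamma law with unit scale under $\pi_1$. An even $u$ satisfying Assumption~\ref{ass} is of Gamma type exactly when $u-\min u$ is a multiple of $x^{2k}$ for an integer $k\ge1$.

\begin{theorem}[Classification]\label{thm-OU}
Under Assumption~\ref{ass}, the covariance $C$ is an exponential function
\begin{itemize}
\item in (R1), if and only if $u$ is of Gamma type;
\item in (R2), always;
\item in (R3), if and only if $\pi_1$ is Gaussian.
\end{itemize}
In all other cases the Gaussian process with covariance $C$ is not Markov.
\end{theorem}

\begin{remark}[Sharpness of the Window]\label{rem-sharp}
The potential $u=x^2/2+\log\cosh x$ satisfies Assumption~\ref{ass} and the hypotheses on the target in Theorem~\ref{thm-dependent}. It is not of Gamma type. Hence it has no OU limit in (R1) or (R3).
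\end{remark}

\subsection{Optimal Global Refreshment Rate}

\begin{corollary}[Optimality of the Window]\label{cor-optimal}
Under Assumption~\ref{ass}, in each regime and for every $t>0$,
\[C(t)\ \ge\ \varsigma^2e^{-Dt/\varsigma^2}\ \ge\ \varsigma^2e^{-\lambda t/\varsigma^2}.\]
The two ends are equal in (R2), and in (R1) when $u$ is of Gamma type. In every other case they differ.
\end{corollary}

In (R2) the number of refreshments per bounce tends to zero. The improvement over $\rho=0$ therefore has no asymptotic cost in events.

\begin{remark}[Frozen Fluctuations]
Take $q=\kappa=0$ in (R1), and let $k$ be the projection of $-a/I$ onto $\cK$. Then $\cG f=\lambda\ip fk\,k$, so
\[C(t)=\varsigma^2-\|k\|^{-2}+\|k\|^{-2}e^{-\lambda\|k\|^2t}.\]
Unless $u$ is of Gamma type, $C(\infty)>0$. A positive fraction of the variance is then frozen on the time scale $d$.
\end{remark}

\begin{remark}[Comparison with BPS]
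A BPS reflection also leaves $e$ unchanged. For fixed $\rho>0$, the proof of case (R3) therefore applies to BPS once $Ef(-\tau)$ in \eqref{eq-Lcirc} is replaced by $f(-r)$, and $f_\rho$ by the resolvent $f^B_\rho$ of \citet[Proposition~D.1]{SK}. The limit is given by \eqref{eq-forms} with $D=\sqrt I\,\sigma_B^2(\rho/\sqrt I)/8$, in their notation. Their numerical value $\max\sigma_B^2\approx1.838$ gives $\lambda/D\ge1.73$ for every such target and every $\rho>0$.
\end{remark}

\section{Conclusion}

The initial slope $-C'(0)=D$ of the limiting covariance depends on the target only through $I$. The Markov property requires more, namely that the other statistics of the position relax faster than the potential or decouple from it. A refreshment rate with $1/d\ll\rho_d\ll1$ ensures this without slowing the potential down.

Several cases remain open. When $d\rho_d\to\kappa\in(0,\infty)$, we obtain tightness and the covariance but not the limit law. For non-Gaussian dependent targets we treat only (R2). We have not considered other orthogonal switches or nonstationary starts.

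\appendix

\section{Averaging Estimates}\label{app-A}

Put $I_d=\pi(g^2)/d$. Replacing $(x,t,\rho_d)$ by $(\sqrt{I_d}\,x,\sqrt{I_d}\,t,\rho_d/\sqrt{I_d})$ maps FECMC to FECMC and is consistent with all our formulae. We therefore assume $I_d=I=1$, so that $\lambda=(2\pi)^{-1/2}$.

Static expectations and norms $\|\cdot\|_k$ refer to $\pi\otimes\mu$, together with the random variables used in one jump. We write $F=O(\delta_d)$ if $\limsup_d\|F\|_k/\delta_d<\infty$ for every $k<\infty$, and define $o(\delta_d)$ similarly. These bounds are preserved by conditional expectation. They are also preserved by evaluation after a jump, because $(\pi\otimes\mu)Q$ has density $w_-/\E w_-=O(1)$. Put
\[N=\nabla U/\sqrt d,\qquad \divp b=\operatorname{div}b-(\nabla U|b),\qquad \cL=\divp\nabla,\qquad Y=(U-\pi(U))/\sqrt d.\]
For each class of targets we will check that
\begin{equation}\label{eq-static}
\frac{g^2}d=1+O(d^{-1/2}),\quad \frac{\Delta U}d=1+O(d^{-1/2}),\quad \|H\|_{\rm HS}=O(\sqrt d),\quad |Hn|=O(1),\quad Y=O(1).
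\end{equation}
We assume \eqref{eq-static} in this appendix. It gives $R=O(1)$, $(v|Hv)=1+O(d^{-1/2})$ and $\cL U=O(\sqrt d)$.

We abbreviate $\int_0^tF(Z_{sd})\,\dd s$ to $\int_0^tF$. We write $F\sim F'$ if $\E|\int_0^t(F-F')|\to0$ for every $t$. If $F-F'=O(1)$, this convergence also holds in $L^2$. Let $\Gamma F=L(F^2)-2FLF$. By Dynkin's formula,
\[M^F_t=F(Z_{td})-F(Z_0)-\int_0^td\,LF\]
is a martingale with bracket $\int_0^td\,\Gamma F$, and $\E\Gamma F=-2\E[FLF]$.

We use the martingale central limit theorem in the following form \citep[Section~VIII.3]{JS}. If the brackets converge in probability to deterministic linear functions and $\E\sum_{s\le t}|\Delta M_s|^4\to0$, then the martingales converge to a Brownian motion. The limit is asymptotically independent of $Z_0$, since the hypotheses persist after conditioning on events in $\sigma(Z_0)$ whose probabilities are bounded below.

\subsection{Time Reversal and the Radial Momentum}

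The first lemma is an instance of the skew reversibility studied by \citet{AL}.

\begin{lemma}[Time Reversal]\label{lem-reversal}
The law $\pi\otimes\mu$ is invariant. On $[0,T]$ the process $(X_{T-t},-V_{(T-t)-})$ has the same law as $Z$, with bounces corresponding to bounces.
\end{lemma}
\begin{proof}
Let $\iota F(x,v)=F(x,-v)$. Under $R_+\mu(\dd v)Q(v,\dd v')$, after normalization, $w$ and $W$ are independent with the same law, and the independent pair $(e,e')$ is exchangeable and sign symmetric. So this measure is invariant under $(v,v')\mapsto(-v',-v)$. Hence $J^*=\iota J\iota$ for $J=R_+Q$, and clearly also for $J=\rho_d\Pi$. The same relation holds for the free flow killed at rate $R_++\rho_d$, because $U(x)+\int_0^tR_+\,\dd s=U(x+tv)+\int_0^tR_-\,\dd s$ along a segment. Expand the path law according to the times and types of the jumps, and take adjoints term by term.
\end{proof}

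Call $f\in C^1(\R)$ \emph{tame} if $f$ and $f'$ have polynomial growth, and put
\begin{equation}\label{eq-Lcirc}
L^\circ_\rho f(r)=f'(r)+r_+\big(\E f(-\tau)-f(r)\big)+\rho\big(\gamma(f)-f(r)\big).
\end{equation}
The identities $\gamma(f')=\gamma(rf)$ and $\gamma(r_-f)=\lambda\E f(-\tau)$ give $\gamma(L^\circ_\rho f)=0$.

\begin{lemma}[Radial Correctors]\label{lem-radial}\leavevmode
\begin{enumerate}
\item[(i)] If $\psi$ is continuous with polynomial growth, then $L_0^\circ f=\psi-\gamma(\psi)$ has a tame solution.
\item[(ii)] For each $\rho\ge0$ there is a tame $f_\rho$ with $L^\circ_\rho f_\rho=-r$ and $\gamma(f_\rho')=D>0$. Both $f_\rho$ and $f'_\rho$ are continuous in $(\rho,r)$ and at most $C(1+r^2)$ in modulus, locally uniformly in $\rho$. Up to a constant, $f_0=-r_-^2/2$.
\item[(iii)] For tame $f$ we have $L[f(R)]=L^\circ_{\rho_d}f(R)+O(d^{-1/2})$ and
\[\sqrt d\,\Pi L[f(R)]=\gamma(f')\frac{\cL U}{\sqrt d}+o(1),\qquad \sqrt d\,\Pi[vf(R)]=\big(\gamma(f')+o(1)\big)N.\]
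This remains true for $f=f_{\rho_d}$ and its square.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Assume $\gamma(\psi)=0$ and put $b=\int_0^\infty\psi(s)e^{-s^2/2}\dd s$. Take $f(r)=\int_0^r\psi$ for $r\le0$, and $f(r)=b-e^{r^2/2}\int_r^\infty\psi(s)e^{-s^2/2}\dd s$ for $r\ge0$. Then $\E f(-\tau)=b$, and the equation follows by differentiation.

(ii) Take
\[f_\rho(r)=\begin{cases}b\,\E[e^{-\rho\tau}]\,e^{\rho r}-\int_0^{-r}se^{\rho(r+s)}\,\dd s,&r\le0,\\[2pt]
b\,e^{\rho r+r^2/2}\int_r^\infty se^{-\rho s-s^2/2}\,\dd s,&r\ge0.\end{cases}\]
The coefficient of $b$ is positive, so $\gamma(f_\rho)=0$ determines $b$ as a continuous function of $\rho\ge0$. Differentiation gives $f_\rho'+r_+(b-1-f_\rho)-\rho f_\rho=-r$. Integrating against $\gamma$ shows that $b-1=\E f_\rho(-\tau)$, which proves the equation. The bounds are read off from the formula.

We have $\gamma(f_0')=\gamma(r_-)=\lambda$. For $\rho>0$, $f_\rho$ is the resolvent $(\rho-L_0^\circ)^{-1}r$, and \citet[Theorem~4.1 and its proof]{SK} evaluate $\gamma(rf_\rho)$ as \eqref{eq-D}. Finally,
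\begin{equation}\label{eq-2D}
2D=\gamma\big(L^\circ_\rho(f_\rho^2)-2f_\rho L^\circ_\rho f_\rho\big)
\end{equation}
is the mean rate of squared jumps of a nonconstant function, so it is positive.

(iii) Between jumps $\dot R=(v|Hv)$. For standard Gaussian vectors $G$, we can write $w=G_1/|G|$ with $G\in\R^d$, and $W=(G_1^2+G_2^2)^{1/2}/|G|$ with $G\in\R^{d+1}$. Thus $gw=G_1+O(d^{-1/2})$ and $gW=\tau+O(d^{-1/2})$, which gives the first claim.

Put $k=\Pi[\omega^2f'(R)]=\gamma(f')+o(1)$. Integration by parts in $w$ gives $\Pi[wf(R)]=gk/(d-1)$, and hence the last claim. The jump terms of $L[f(R)]$ have conditional mean $-\Pi[Rf(R)]=-g^2k/(d-1)$. Averaging $(v|Hv)$ over $e$ then gives
\[\Pi L[f(R)]=\frac{k\,\cL U}{d-1}+(n|Hn)\,\Pi\Big[f'(R)\frac{dw^2-1}{d-1}\Big].\]
The last term is $O(1/d)$. The uniformity stated in (ii) covers $f_{\rho_d}$ and its square.
\end{proof}

\subsection{Negligible Terms and Tightness}

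Call $\Xi=O(1)$ \emph{slow} if its time derivative between jumps and its jump at a bounce are both $o(1)$.

\begin{lemma}[Averaging]\label{lem-avg}\leavevmode
\begin{enumerate}
\item[(a)] $\|\int_0^tL\chi\|_2\le2\|\chi\|_2/d+(t\,\E\Gamma\chi/d)^{1/2}$. In particular, $L\chi\sim0$ if $\|\chi\|_2=o(d)$ and $\|\chi\|_2\|L\chi\|_2=o(d)$.
\item[(b)] If $\Pi F=0$ and $\rho_d>0$, then $\|\int_0^tF\|_2\le5\sqrt{t/(d\rho_d)}\,\|F\|_2$. Hence in (R2) and (R3), $F\sim\Pi F$ whenever $F$ is bounded in $L^{3/2}$.
\item[(c)] If $\rho_d\to0$, $\Xi$ is slow, and $\psi$ is continuous with polynomial growth, then $\psi(R)\Xi\sim\gamma(\psi)\Xi$.
\item[(d)] For $\beta=\beta(x)$, $\|\int_0^t\sqrt d\,\beta R\|_2\le2(t\,\E[\beta^2R_+])^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Dynkin's formula.

(b) On $L^2(\pi\otimes\mu)$, $L$ is the sum of a dissipative generator and $\rho_d(\Pi-1)$. Put $T=td$ and $\chi=(T^{-1}-L)^{-1}F$. Then
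\[T^{-1}\|\chi\|_2^2+\rho_d\|\chi-\Pi\chi\|_2^2\le\E[\chi F]\le\|F\|_2\|\chi-\Pi\chi\|_2.\]
So $\|\chi\|_2^2/T$ and $-\E[\chi L\chi]$ are at most $\|F\|_2^2/\rho_d$. Apply (a) to $F=\chi/T-L\chi$. For the last assertion, truncate $F$ at a level $k$; the discarded part has $L^1$ norm at most $Ck^{-1/2}$.

(c) With $f$ from Lemma~\ref{lem-radial}(i), $L[f(R)\Xi]=(\psi(R)-\gamma(\psi))\Xi+o(1)$. Apply (a).

(d) Let $S$ be the sum of $\beta(X_s)$ over the bounces in $[0,td]$. Then $S-\int_0^td\,\beta R_+$ is the final value of a martingale, with second moment $td\,\E[\beta^2R_+]$. By Lemma~\ref{lem-reversal}, $S-\int_0^td\,\beta R_-$ has the same second moment. Subtract the two.
\end{proof}

Define the corrected potential $\widehat Y=Y+d^{-1/2}f(R)$, with $f=f_0$ in (R1) and $f=f_{\rho_d}$ otherwise.

\begin{lemma}[The Corrected Potential]\label{lem-Yhat}
We have $d\,L\widehat Y=O(1)$ and $d\,\Gamma\widehat Y\sim2D$. In (R2) and (R3), $d\,L\widehat Y\sim D\,\cL U/\sqrt d$. In (R1),
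\begin{equation}\label{eq-LY}
d\,L\widehat Y=\sqrt d\,\big[R_-((v|Hv)-1)-R_+(g^2/d-1)\big]+o(1).
\end{equation}
For large $d$ and $|t-s|\le1$, $\E|Y^d_t-Y^d_s|^4\le C|t-s|^2$. In particular, $(Y^d)$ is tight.
\end{lemma}
\begin{proof}
We have $d\,L\widehat Y=\sqrt d\,(R+L[f(R)])$. In (R2) and (R3), the assertions on $L$ and $\Gamma$ follow from Lemma~\ref{lem-radial}, equation \eqref{eq-2D} and Lemma~\ref{lem-avg}(b). In (R1), use $f_0'=r_-$ and $\E W^2=2/(d+1)$ to get \eqref{eq-LY}. There $\sqrt d\,\widehat Y$ jumps by $-g^2W^2/2$ at a bounce. Since $\E\tau^4=8$, we get $d\,\Gamma\widehat Y=2R_++o(1)\sim2\lambda$.

The jumps of $\widehat Y$ are $O(d^{-1/2})$. The Burkholder--Rosenthal inequality therefore gives $\E|M^{\widehat Y}_t-M^{\widehat Y}_s|^4\le C(|t-s|^2+|t-s|/d)$. Since $\widehat Y-Y=O(d^{-1/2})$, the moment bound follows for $|t-s|\ge1/d$. For $|t-s|\le1/d$, use $\dot Y^d_t=\sqrt d\,R(Z_{td})$.
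\end{proof}

\section{Product Targets}\label{app-B}

Let $\cS$ be the space of smooth functions on $\R^2$ that have polynomial growth together with each derivative. We also write $\cL\phi=\phi''-u'\phi'$ in one dimension, and $\cN=\partial_p^2-p\partial_p$. The operator $\cL$ is essentially self-adjoint on $C_c^\infty$, and its kernel is the constants \citep[Section~3.2]{BGL}. The projection $P$ commutes with $\cN$ and with the average over $p$.

\subsection{The Slow Space without Refreshment}

The connected components of the level sets of $h$ correspond to the component intervals of the sublevel sets of $u$. They form a finite tree $\mathsf T$, whose vertices are the components containing a critical point. Each open edge is a family of periodic orbits parametrized by $h$. Exactly one edge leaves each vertex upwards, and one edge is unbounded. The space $\ker A$ consists of the square integrable functions on $\mathsf T$.

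Let $\cC_1\subset\cS$ be spanned by $h$ and by the continuous functions $\phi$ on $\mathsf T$ whose derivative $\phi^\dagger=\dd\phi/\dd h$ is smooth and compactly supported in the open edges. For $\phi\in\cC_1$, the function $\phi^\dagger\in\cS\cap\ker A$ is bounded and even in $p$, and $\phi_x=u'\phi^\dagger$, $\phi_p=p\phi^\dagger$. Since $\ip\phi a=0$ and $\ip{p^2-1}a=2$,
\begin{equation}\label{eq-c}
c(P\phi)=\ip\phi{p^2-1}=\nu(p^2\phi^\dagger).
\end{equation}

The Hamiltonian flow preserves $\nu$ and $C_c^\infty$. So $A$ is skew-adjoint, with core $\cS$. The operator $B=PAP$ differs from $A$ by a bounded skew-symmetric operator of finite rank. It is therefore skew-adjoint on $\cH$, with core $P\cS$. For $f\in\cH$ in its domain, $\ip{Af}{p^2}=2\ip f{pu'}=0$ and $\ip{Af}{pu'}=c(f)$. Hence
\begin{equation}\label{eq-B}
Bf=Af-c(f)\,pu'.
\end{equation}

\begin{lemma}[Slow Space]\label{lem-slow}
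In (R1), $\cK$ is the kernel of $B$ in $\cH$. The space $P\cC_1$ is dense in $\cK$ and is a core for $\cE$.
\end{lemma}
\begin{proof}
As $A(p^2/2)=-pu'$, \eqref{eq-B} shows that $Bf=0$ if and only if $F=f+c(f)p^2/2\in\ker A$. In that case $f=PF$. Conversely, for $F\in\ker A$, the function $APF$ is a multiple of $pu'$, so $BPF=0$.

Clearly $\cC_1$ is dense in $\ker A$, which settles the case $q=0$. For $q>0$ we must approximate $F\in\ker A$ with $\partial_pF\in L^2$ in the norm $\|F\|+\|\partial_pF\|$. Up to a constant factor,
\[\|\partial_pF\|^2=\sum_{\rm edges}\int(F^\dagger)^2\,S\,e^{-h}\,\dd h,\]
where $S=\oint p\,\dd x$ is the area enclosed by the orbit. The area is bounded below away from the leaves of $\mathsf T$.

The function $F$ is absolutely continuous on almost every vertical line. For any vertex and any edge entering it from below, a set of vertical lines of positive measure passes from that edge through the vertex to the edge above. So $F$ is continuous at every vertex other than the leaves.

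By truncation we may assume that $F$ is bounded. By dominated convergence we may then assume that it is constant near the leaves and near infinity. On the remaining compact part of $\mathsf T$, approximate $F^\dagger$ in $L^2(\dd h)$ by smooth functions supported in the open edges. Integrating them along the tree gives elements of $\cC_1$ that converge to $F$ uniformly and in the required norm.
\end{proof}

\subsection{Fluctuation Fields}

By the arithmetic--geometric mean inequality and Jensen's inequality,
\[\E(d/g^2)^k\le\pi_1(|u'|^{-2k/d})^d\le\pi_1(|u'|^{-\alpha})^{2k/\alpha}\qquad(d\ge2k/\alpha).\]
So $d/g^2=O(1)$, and \eqref{eq-static} follows from Rosenthal's inequality. Also $\omega^{\pm1}=1+O(1/d)$. Put $p_i=\sqrt d\,e_i$ and
\[\xi(\phi)=d^{-1/2}\sum_{i\le d}\big(\phi(x_i,p_i)-\nu(\phi)\big),\qquad\phi\in\cS.\]
Then $Y=\xi(u)$. Since $|e|=1$ and $e\perp n$, we have $\xi(\phi)=\xi(P\phi)$. By exchangeability, all bounds below are uniform in $i$.

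The fields are singular where $g\omega=|\nabla U-Rv|$ vanishes. Between jumps this quantity changes at speed at most $|Hv|$, and $\E[|Hv|/(g\omega)]<\infty$ for large $d$. By stationarity, $\log(g\omega)$ has a locally integrable derivative along almost every path. The paths therefore avoid the singular set, and Dynkin's formula applies to the fields.

\begin{lemma}[Static Limit]\label{lem-statics}
The fields are $O(1)$ and converge jointly, with all moments, to a centered Gaussian family with covariance $\ip{P\phi}{P\psi}$. Moreover, $\Pi\xi(\phi)=\xi(\bar\phi)+O(d^{-1/2})$.
\end{lemma}
\begin{proof}
Write $p=\sqrt d\,G^\perp/|G^\perp|$, where $G$ is an independent standard Gaussian vector and $G^\perp=G-(G|n)n$. Let $\xi^G$ be the field built from the i.i.d.\ pairs $(x_i,G_i)$. Then
\[p_i-G_i=-d^{-1/2}\big(\xi^G(pu')\,u'(x_i)+\tfrac12\xi^G(p^2)\,G_i\big)+O(1/d).\]
We have $\nu(u'\phi_p)=\ip\phi{pu'}$ and $\nu(p\phi_p)=\ip\phi{p^2-1}$. So Taylor's formula gives $\xi(\phi)=\xi^G(P\phi)+O(d^{-1/2})$, and all the claims follow.
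\end{proof}

A bounce changes $\xi(\phi)$ only through the switch. Let $\Delta\xi(\phi)$ be the change caused by a switch, and let $\E_\epsilon$ be the average over $\epsilon$.

\begin{lemma}[Switches]\label{lem-switch}
We have $\Delta\xi(\phi)=O(d^{-1/2})$ and
\[d\,\E_\epsilon\Delta\xi(\phi)=2\xi(\cN\phi)+O(d^{-1/2}),\qquad d\,\E_\epsilon(\Delta\xi(\phi))^2=4\|\partial_pP\phi\|^2+O(d^{-1/2}).\]
\end{lemma}
\begin{proof}
We may assume $\phi=P\phi$. Then $\nu(\phi_{pp})=\nu(p\phi_p)=\nu(u'\phi_p)=0$. The change in $p_i$ is $\delta_i=-2(p|\epsilon)\epsilon_i=O(d^{-1/2})$. The moment formula for a uniform vector on the unit sphere of $n^\perp$ gives
\[\E_\epsilon\delta_i=-\frac{2p_i}{d-1},\qquad
\E_\epsilon\delta_i^2=\frac{4\big(d(1-n_i^2)+2p_i^2\big)}{d^2-1}=\frac4d+O(d^{-2}),\qquad \E_\epsilon\delta_i^3=O(d^{-2}).\]
A Taylor expansion with fourth order remainder yields the first formula.

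Next put $y_i=\phi_p(x_i,p_i)$. Since $\sum_i\phi_{pp}(x_i,p_i)\epsilon_i^2=O(d^{-1/2})$, we have
\[\sqrt d\,\Delta\xi(\phi)=-2(p|\epsilon)(y|\epsilon)+O(d^{-1/2}).\]
Here $|y|^2/d=\|\phi_p\|^2+O(d^{-1/2})$, $(y|p)=O(\sqrt d)$ and $(y|n)=O(1)$. The moment formula gives the remaining claims.
\end{proof}

A dot denotes the derivative between jumps, in the original time.

\begin{lemma}[Motion between Jumps]\label{lem-flow}
For $\phi\in\cS$ there is a constant $\ell_\phi$ such that
\begin{equation}\label{eq-flow1}
\sqrt d\,\dot\xi(\phi)=\xi(BP\phi)+\ell_\phi R+O(d^{-1/2}).
\end{equation}
For $\phi\in\cC_1$ and $c=c(P\phi)$, there is $\phi_0\in\cS$ such that
\begin{equation}\label{eq-flow2}
d\,\dot\xi(\phi)=\sqrt d\,cR+R\,\xi(\phi_0)-\xi(a)\,\xi(\phi^\dagger pu')+O(d^{-1/2}).
\end{equation}
\end{lemma}
\begin{proof}
Put $\zeta=d/g^2$ and $\eta=(e|Hv)$. We have $\dot n=(Hv-(n|Hv)n)/g$. Differentiating $v=wn+\omega e$, $|e|=1$ and $(e|n)=0$ gives
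\[\dot e=-\frac\eta g\,n-\frac w{\omega g}\big(Hv-(n|Hv)n-\eta e\big).\]
Now $(n|He)=\xi(pu'u'')/g=O(d^{-1/2})$. Therefore
\[(n|Hv)=O(d^{-1/2}),\qquad \eta=1+d^{-1/2}\xi(p^2u'')+O(1/d),\qquad \zeta\eta=1+d^{-1/2}\xi(a)+O(1/d).\]
Writing $u_i'=u'(x_i)$ and $u_i''=u''(x_i)$, we obtain
\begin{align*}
\dot x_i&=d^{-1/2}\omega p_i+d^{-1}\zeta Ru_i',\\
\dot p_i&=-d^{-1/2}\zeta\eta\,u_i'-d^{-1}\zeta R\,(u_i''-\eta/\omega)p_i+d^{-3/2}(b_1u_i''+b_2)u_i',
\end{align*}
where $b_1,b_2=O(1)$ do not depend on $i$. Insert these in $\sqrt d\,\dot\xi(\phi)=\sum_i(\phi_x\dot x_i+\phi_p\dot p_i)$. As $\nu(A\phi)=0$, the result is
\[\xi(A\phi)-\ip\phi{pu'}\xi(a)+\nu\big(u'\phi_x-(u''-1)p\phi_p\big)R+O(d^{-1/2}).\]
The first two terms equal $\xi(AP\phi)$, because $\xi(Ap^2)=-2\xi(pu')=0$. This proves \eqref{eq-flow1}.

For $\phi\in\cC_1$, the functions $\phi^\dagger pu'$ and $\phi^\dagger pu'u''$ are odd in $p$, hence centered. The same sum is then
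\[(\omega-\zeta\eta)\,\xi(\phi^\dagger pu')+\frac{\zeta R}d\sum_i\Big(\frac\eta\omega\,p^2\phi^\dagger-a\phi^\dagger\Big)(x_i,p_i)+O(1/d).\]
We have $\nu(a\phi^\dagger)=-\ip{pu'}{A\phi^\dagger}=0$, and $\nu(p^2\phi^\dagger)=c$ by \eqref{eq-c}. This gives \eqref{eq-flow2} with $\phi_0=(p^2-a)\phi^\dagger+ca$.
\end{proof}

By Lemmas~\ref{lem-switch} and~\ref{lem-flow}, every polynomial in the fields is slow.

\subsection{Fast Terms}

\begin{lemma}[Averaging over the Hamiltonian Flow]\label{lem-quadratic}
In (R1) the following hold.
\begin{enumerate}
\item[(i)] $\xi(B\psi)\sim0$ for $\psi\in P\cS$.
\item[(ii)] $\xi(a)\,\xi(\phi^\dagger pu')\sim0$ for $\phi\in\cC_1$.
\item[(iii)] If $q>0$, then $\limsup_d\|\int_0^t\xi(\cN\psi)\|_2\le\sqrt{t/(q\lambda)}\,\|\partial_p\psi\|$ for $\psi\in\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi,\psi'\in P\cS$. By Lemma~\ref{lem-switch} and $\rho_d=O(1/d)$, jumps contribute only $O(d^{-1/2})$ to $L[\sqrt d\,\xi(\psi)]$ and to $L[\sqrt d\,\xi(\psi)\xi(\psi')]$. So \eqref{eq-flow1} and Lemma~\ref{lem-avg}(a),(c) give (i), and also
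\begin{equation}\label{eq-range}
\xi(B\psi)\xi(\psi')+\xi(\psi)\xi(B\psi')\sim0.
\end{equation}

(ii) Let $\mathsf k\in\cH\otimes\cH$ be the symmetrization of $Pa\otimes P(\phi^\dagger pu')$. Take $f$ in the domain of $B$ and put $f_s=e^{sB}f$. Multiplication by $\phi^\dagger$ is bounded and commutes with the Hamiltonian flow, so $\ip{Af_s}{\phi^\dagger f_s}=0$. By \eqref{eq-B},
\[\frac12\frac{\dd}{\dd s}\ip{f_s}{\phi^\dagger f_s}=\ip{f_s}a\,\ip{f_s}{\phi^\dagger pu'}=\ip{f_s\otimes f_s}{\mathsf k}.\]
The function being differentiated is bounded, so the time average of the right side tends to zero. By von Neumann's ergodic theorem, the projection of $\mathsf k$ onto the invariant vectors of $e^{sB}\otimes e^{sB}$ is orthogonal to every $f\otimes f$. This projection is a symmetric tensor, so it vanishes.

Thus $\mathsf k$ lies in the closure of the range of $B\otimes1+1\otimes B$. The algebraic tensor product $P\cS\otimes P\cS$ is a core for this operator \citep[Section~VIII.10]{RS}. Hence, for any $\delta>0$, $\mathsf k$ is within $\delta$ of a finite sum
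\[\mathsf k'=\sum_j(B\psi_j\otimes\psi_j'+\psi_j\otimes B\psi_j'),\qquad\psi_j,\psi_j'\in P\cS.\]
Both tensors have trace zero, $\mathsf k$ by parity in $p$ and $\mathsf k'$ by skew symmetry. By Lemma~\ref{lem-statics} and Wick's formula, the corresponding quadratic polynomials in $\xi$ differ by at most $\sqrt2\,\delta+o(1)$ in $L^2$. The polynomial of $\mathsf k'$ is negligible by \eqref{eq-range}. Let $\delta\to0$.

(iii) Let $S$ be the sum of the jumps of $\xi(\psi)$ at the bounces in $[0,td]$, and put $F=qd\,\E_\epsilon\Delta\xi(\psi)$. Then $S-\int_0^tR_+F$ is the final value of a martingale. By Lemma~\ref{lem-switch}, its second moment is at most $4q\lambda t\|\partial_p\psi\|^2+o(1)$. Apply this to the reversed process and to $\psi(x,-p)$. We get the same bound for $-S-\int_0^tR_-F$. Adding the two,
\[\Big\|\int_0^t|R|F\Big\|_2\le4\sqrt{q\lambda t}\,\|\partial_p\psi\|+o(1).\]
Finally, $|R|F\sim4q\lambda\,\xi(\cN\psi)$ by Lemmas~\ref{lem-switch} and~\ref{lem-avg}(c).
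\end{proof}

\begin{lemma}[Tangential Corrector]\label{lem-tangent}
Assume (R2) or (R3). Let $\psi\in\cS$ depend on $x$ alone, with $\pi_1(\psi'u')=0$. Put $\chi=\sqrt d\,\xi(p\psi')+d\rho_d\,\xi(\psi)$. Then $L\chi=O(1)$ and $L\chi\sim\xi(\cL\psi)$. In (R2), $\xi(\cL\psi)\sim0$.
\end{lemma}
\begin{proof}
We have $p\psi'\in\cH$, $\Pi\xi(p\psi')=0$, and $d\,\dot\xi(\psi)=\sqrt d\,\omega\,\xi(p\psi')+\zeta R\,\xi(\psi'u')$. The terms $\pm\sqrt d\,\rho_d\,\xi(p\psi')$ cancel in $L\chi$. By \eqref{eq-flow1} and Lemma~\ref{lem-switch},
\[L\chi=\xi(p^2\psi''-u'\psi')+R\,\big(\ell_{p\psi'}+\rho_d\,\xi(\psi'u')\big)+O(d^{-1/2}).\]
So $\Pi L\chi=\xi(\cL\psi)+o(1)$, and Lemma~\ref{lem-avg}(b) applies. In (R2), $\|\chi\|_2=o(d)$, so $L\chi\sim0$ by Lemma~\ref{lem-avg}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm-product}}

Let $\cC=\cC_1$ in (R1) and $\cC=\R u$ in (R2). In (R3), let $\cC$ consist of the functions in $\cS$ that depend on $x$ alone. In each case $P\cC$ is a core for $\cE$. In (R3) this holds because $\cE$ differs from $\rho^{-1}\|f'\|^2$ by a bounded form.

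\begin{proposition}[Martingale Decomposition]\label{prop-mart}
For $\phi\in\cC$ there are $\widehat\xi(\phi)=\xi(\phi)+O(d^{-1/2})$ and $\phi^\sharp\in\cS$, both linear in $\phi$, such that
\[d\,L\widehat\xi(\phi)=O(1),\qquad d\,L\widehat\xi(\phi)\sim-\xi(\phi^\sharp),\qquad \ip f{\phi^\sharp}=\cE(f,P\phi)\]
for every $f$ in the domain of $\cE$. Except in (R1) with $\kappa>0$, we also have $d\,\Gamma\widehat\xi(\phi)\sim2\cE(P\phi)$, and the martingales $M^{\widehat\xi(\phi)}$ converge jointly to Brownian motions, asymptotically independent of $Z_0$.
\end{proposition}
\begin{proof}
Write $c=c(P\phi)$.

\emph{Regime (R1).} Take $\widehat\xi(\phi)=\xi(\phi)+c(\widehat Y-Y)$. The right side of \eqref{eq-LY} is $R_-\xi(p^2u'')-R_+\xi(u'^2)+o(1)\sim\lambda\xi(a)$. By \eqref{eq-flow2} and Lemmas~\ref{lem-statics} and~\ref{lem-switch},
\[d\,L\widehat\xi(\phi)=c\,d\,L\widehat Y+R\,\xi(\phi_0)-\xi(a)\xi(\phi^\dagger pu')+2qR_+\xi(\cN\phi)+\kappa\,\xi(\bar\phi-\phi)+o(1).\]
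Lemmas~\ref{lem-avg}(c) and~\ref{lem-quadratic}(ii) give the drift, with
\[\phi^\sharp=-\lambda ca-2q\lambda\cN\phi+\kappa(\phi-\bar\phi).\]
Integration by parts in $p$ gives $\ip f{\phi^\sharp}=\cE(f,P\phi)$.

At a bounce, $\sqrt d\,\widehat\xi(\phi)$ jumps by $-cg^2W^2/2$, plus $\sqrt d\,\Delta\xi(\phi)$ with probability $q$. The two parts are conditionally independent, and the second has conditional mean $O(d^{-1/2})$. If $\kappa=0$, refreshments contribute $o(1)$ to the bracket and to the fourth powers of the jumps. Hence
\[d\,\Gamma\widehat\xi(\phi)=R_+\big(2c^2+4q\|\partial_pP\phi\|^2\big)+o(1)\sim2\cE(P\phi).\]

\emph{Regime (R2).} Take $\widehat\xi(u)=\widehat Y$ and $u^\sharp=-\lambda\cL u$, and use Lemma~\ref{lem-Yhat}.

\emph{Regime (R3).} Here $c=\pi_1(\phi'u')$. Apply Lemma~\ref{lem-tangent} to $\psi=\phi-cu$, and take $\widehat\xi(\phi)=c\widehat Y+\chi/(d\rho_d)$. With Lemma~\ref{lem-Yhat}, this gives the drift, with
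\[\phi^\sharp=-cD\,\cL u-\rho^{-1}\cL\psi.\]
Since $\pi_1(\psi'u')=0$, we have $\ip f{\phi^\sharp}=\cE(f,P\phi)$.

The jumps of $\sqrt d\,\widehat\xi(\phi)$ are those of $cf_{\rho_d}(R)+\rho_d^{-1}\xi(p\psi')$. The second summand changes by $O(d^{-1/2})$ at a bounce and is redrawn at a refreshment. Given $x$, it is centered, it is independent of $R$, and $\Pi[\xi(p\psi')^2]=\|\psi'\|^2+o(1)$. By Lemma~\ref{lem-avg}(b),
\[d\,\Gamma\widehat\xi(\phi)\sim2Dc^2+2\rho^{-1}\|\psi'\|^2=2\cE(P\phi).\]

In each case the mixed brackets follow by polarization, and the expected sum of fourth powers of the jumps tends to zero. The martingale central limit theorem applies.
\end{proof}

Fix $z>0$. For $\psi\in\cS$ put
\[\Lambda_z(\psi)=\int_0^\infty e^{-zt}\,\xi(\psi)(Z_{td})\,\dd t,\qquad \|\psi\|_*=\limsup_d\|\Lambda_z(\psi)\|_2\le z^{-1}\|P\psi\|.\]
This is a seminorm, and it vanishes when $\xi(\psi)\sim0$. Every linear functional on $\cS$ that is bounded for $\|\cdot\|_*$ has the form $\ip f\cdot$ with $f\in\cH$. We call such an $f$ \emph{admissible}.

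\begin{lemma}[Uniqueness]\label{lem-unique}
Let $k\in\cK$. If $f$ is admissible and $\ip f{z\phi+\phi^\sharp}=\ip k\phi$ for all $\phi\in\cC$, then $f=(z+\cG)^{-1}k$.
\end{lemma}
\begin{proof}
It suffices to show that $f$ is in the domain of $\cE$. The equation then reads $z\ip f{P\phi}+\cE(f,P\phi)=\ip k{P\phi}$ on a core.

In (R1), Lemma~\ref{lem-quadratic}(i) gives $f\perp BP\cS$. So $f\in\ker B=\cK$. If $q>0$, Lemma~\ref{lem-quadratic}(iii) gives $|\ip f{\cN\psi}|\le C\|\partial_p\psi\|$ for all $\psi\in\cS$. Expanding in Hermite polynomials in $p$ shows that $\partial_pf\in L^2$.

In (R2) and (R3), $\xi(\psi-\bar\psi)\sim0$ by Lemmas~\ref{lem-avg}(b) and~\ref{lem-statics}. So $f$ depends on $x$ alone. In (R2), Lemma~\ref{lem-tangent} gives $f\perp\cL\phi+\ip u{\cL\phi}\cL u$ for all $\phi\in C_c^\infty(\R)$. Thus $f+\ip f{\cL u}u$ is constant, and $f\in\R u_0$. In (R3), $\phi^\sharp+\rho^{-1}\cL\phi$ is a bounded function of $\phi$ in $L^2$. The equation gives $|\ip f{\cL\phi}|\le C\|\phi\|$, so $f$ is in the domain of $\cL$ and $f'\in L^2$.
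\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-product}]
Tightness is Lemma~\ref{lem-Yhat}. Taking Laplace transforms in Proposition~\ref{prop-mart}, we have in $L^2$
\begin{equation}\label{eq-Laplace}
\Lambda_z(z\phi+\phi^\sharp)=\xi(\phi)(Z_0)+\int_0^\infty ze^{-zt}M_t^{\widehat\xi(\phi)}\,\dd t+o(1),\qquad\phi\in\cC.
\end{equation}

\emph{Covariance.} Along any free ultrafilter, the limit of $\psi\mapsto\E[Y^d_0\Lambda_z(\psi)]$ is a linear functional bounded for $\|\cdot\|_*$. It equals $\ip f\cdot$ for an admissible $f$. By \eqref{eq-Laplace}, $\ip f{z\phi+\phi^\sharp}=\ip{u_0}\phi$ on $\cC$. So $f=(z+\cG)^{-1}u_0$, whatever the ultrafilter. Taking $\psi=u$ gives
\[\int_0^\infty e^{-zt}\,\E[Y_0^dY_t^d]\,\dd t\longrightarrow\ip{u_0}{(z+\cG)^{-1}u_0}\qquad\text{for all }z>0.\]
The covariances are bounded and equicontinuous by Lemma~\ref{lem-Yhat}. They therefore converge to $C$.

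\emph{Gaussianity.} Exclude (R1) with $\kappa>0$. By Lemma~\ref{lem-unique} with $k=0$ and the Hahn--Banach theorem, $\{z\phi+\phi^\sharp:\phi\in\cC\}$ is dense in $(\cS,\|\cdot\|_*)$. So $\Lambda_z(u)$ is approximated in $L^2$, uniformly for large $d$, by variables of the form \eqref{eq-Laplace}. Any finite family of these, with different values of $z$ allowed, is asymptotically Gaussian by Lemma~\ref{lem-statics} and Proposition~\ref{prop-mart}.

Let $Y$ be a limit point of $(Y^d)$. It is centered, stationary and $L^2$-continuous, with covariance $C$. The variables $\int_0^\infty e^{-zt}Y_t\,\dd t$, $z>0$, are jointly Gaussian. By uniqueness of Laplace transforms, their closed linear span in $L^2$ contains every $Y_t$. Hence $Y$ is Gaussian, and its law is determined.
\end{proof}

\section{Dependent Targets}\label{app-C}

For both theorems of this appendix it suffices to prove \eqref{eq-static} and
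\begin{equation}\label{eq-goal}
d\,L\widehat Y\sim-\lambda Y/\varsigma^2.
\end{equation}
Indeed, by Lemma~\ref{lem-Yhat} and the martingale central limit theorem, every limit point of $(Y^d,M^{\widehat Y})$ then gives a stationary solution of \eqref{eq-OU}.

\subsection{Static Estimates for Log-Concave Targets}

Assume the hypotheses of Theorem~\ref{thm-dependent}. Lipschitz functions are sub-Gaussian under $\pi$, with constants independent of $d$ \citep[Chapter~5]{BGL}. Since $g$ is $M$-Lipschitz, $g=\sqrt d+O(1)$. We also have
\begin{equation}\label{eq-gU}
2m(U-\min U)\le g^2\le2M(U-\min U).
\end{equation}
So $\sqrt{U-\min U}$ is Lipschitz with mean of order $\sqrt d$, and $Y=O(1)$. On $\{|Y|\le K\}$, for fixed $K$ and large $d$, the ratio $g^2/d$ is bounded above and below.

For $d>4M^2$ the maps $T(x)=x\pm N(x)$ are diffeomorphisms. They satisfy
\[U\circ T-U\le\pm\frac{g^2}{\sqrt d}+\frac M2|N|^2,\qquad \log\det\nabla T\ge\pm\frac{\Delta U}{\sqrt d}-M^2.\]
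The identity $\E[e^{U-U\circ T}\det\nabla T]=1$ now gives $\E\exp(\pm\cL U/\sqrt d-M|N|^2/2)\le e^{M^2}$. By the Cauchy--Schwarz inequality, $\cL U/\sqrt d=O(1)$. This completes \eqref{eq-static}. Moreover, $\E[Y\cL U]/\sqrt d=-1$, which forces $\varsigma>0$.

For vector fields, $\nabla b$ is measured in the Hilbert--Schmidt norm, and $\|b\|_{H^1}=\|b\|_2+\|\nabla b\|_2$. Integration by parts gives $\E(\divp b)^2=\E\tr[(\nabla b)^2]+\E(b|Hb)$. Hence
\begin{equation}\label{eq-Bochner}
\|\divp b\|_2\le C\|b\|_{H^1},\qquad\|\nabla^2\phi\|_2\le\|\cL\phi\|_2.
\end{equation}
Fix a smooth $\vartheta_0:\R\to[0,1]$, supported in $[1/2,2]$ and equal to $1$ near $1$. Put $\widetilde N=\vartheta_0(|N|)N$. Then $|\widetilde N|+\|\nabla\widetilde N\|_{\rm HS}\le C$.

\subsection{Currents along Level Sets}

\begin{lemma}[Regular Fields]\label{lem-flux}
If $b=b_d(x)$ is bounded in $H^1$, then
\[\limsup_d\E\Big|\int_0^t\divp b\Big|\le C\sqrt t\,\limsup_d\|(\widetilde N|b)\|_2,\]
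where $C$ does not depend on the $H^1$ bound.
\end{lemma}
\begin{proof}
By density and \eqref{eq-Bochner}, we may take $b\in C_c^\infty$. Put $J=|b|+\|\nabla b\|_{\rm HS}$. Multiplying $b$ by $\vartheta_0(|N|)$ changes $\divp b$ by $J\cdot O(\sqrt d)$, on an event whose probability decays faster than any power of $d$. This change is $o(1)$ in $L^1$. Write
\[\vartheta_0(|N|)\,b=b'+\beta N,\qquad b'\perp N,\qquad\beta=(\widetilde N|b)/|N|^2.\]
Then $b'$, $\beta$ and their gradients are at most $CJ$, and they vanish unless $1/2\le|N|\le2$.

\emph{Tangential part.} Let $\chi_1=d(v|b')$. We have $(Q-1)(v|b')=(e|b')\cdot O(1/d)$, where the last factor depends only on $w$. Also $d(v|\nabla b'\,v)$ has conditional mean $\operatorname{div}b'=\divp b'$ and conditional variance at most $CJ^2$. Hence
\[L\chi_1=\divp b'+F-\rho_d\chi_1,\qquad \Pi F=\Pi\chi_1=0,\]
with $\|F\|_2$ and $\|\chi_1\|_2/\sqrt d$ bounded. By Lemma~\ref{lem-avg}(b), $F\sim0$ and $\|\int_0^t\rho_d\chi_1\|_2=O(\sqrt{\rho_d})$. Moreover, $\|\chi_1\|_2\|L\chi_1\|_2=O(\sqrt d+d\rho_d)=o(d)$, so $L\chi_1\sim0$. Therefore $\divp b'\sim0$.

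\emph{Normal part.} Let $f=f_{\rho_d}$ and $\chi_2=\sqrt d\,\beta f(R)$. Then $L\chi_2=-\sqrt d\,\beta R+F$, where
\[F=\beta\sqrt d\,\big(R+L[f(R)]\big)+\sqrt d\,f(R)(v|\nabla\beta).\]
By Lemma~\ref{lem-radial}(iii) and H\"older's inequality, $F$ is bounded in $L^{3/2}$, and $\Pi F=\lambda\divp(\beta N)+o(1)$ in $L^1$. So Lemma~\ref{lem-avg}(b) gives $\lambda\divp(\beta N)\sim L\chi_2+\sqrt d\,\beta R$. On the support of $\beta$, the conditional moments of $R$ are bounded. Thus $\E\Gamma\chi_2\le Cd\|\beta\|_2^2$ and $\E[\beta^2R_+]\le C\|\beta\|_2^2$. Lemma~\ref{lem-avg}(a),(d) finishes the proof.
\end{proof}

\begin{lemma}[Rough Fields]\label{lem-rough}
Let $F_0=\divp b_0$ in the weak sense, with $F_0$ and $b_0$ bounded in $L^2$ and $\|(\widetilde N|b_0)\|_2\to0$. Then $F_0\sim0$.
\end{lemma}
\begin{proof}
Fix $\delta\in(0,1)$. By the Lax--Milgram theorem there is $b_1\in H^1$ such that
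\begin{equation}\label{eq-LM}
\E\big[(b_1|y)+\delta(\nabla b_1|\nabla y)+\delta(Hb_1|y)\big]=\E(b_0|y),\qquad y\in H^1.
\end{equation}
Taking $y=b_1$ gives $\|b_1\|_2+\sqrt\delta\,\|\nabla b_1\|_2\le C$.

Next take $y=\beta\widetilde N$ with $\beta=(\widetilde N|b_1)$. The only term of $(\nabla b_1|\nabla y)$ that is quadratic in $\nabla b_1$ is $\sum_j(\widetilde N|\partial_jb_1)^2\ge0$. The others are at most $C|b_1|\,\|\nabla b_1\|_{\rm HS}$ in modulus. Hence
\[\|\beta\|_2^2\le\|(\widetilde N|b_0)\|_2\|\beta\|_2+C\sqrt\delta.\]

Finally take $y=\nabla\phi$ with $\phi\in C_c^\infty$, and use $\nabla\cL\phi=(\cL-H)\nabla\phi$. For $F_1=\divp b_1$ we get $\E[F_1(1-\delta\cL)\phi]=\E[F_0\phi]$. By essential self-adjointness, $F_1=(1-\delta\cL)^{-1}F_0$. Therefore $F_0=\divp b$ with $b=b_1-\delta\nabla F_1$.

The spectral theorem and \eqref{eq-Bochner} give $\|\delta\nabla F_1\|_2\le C\sqrt\delta$ and $\|\delta\nabla^2F_1\|_2\le C$. So for fixed $\delta$, $b$ is bounded in $H^1$ and $\limsup_d\|(\widetilde N|b)\|_2\le C\delta^{1/4}$. Apply Lemma~\ref{lem-flux} and let $\delta\to0$.
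\end{proof}

\begin{lemma}[Poincar\'e Inequality on Level Sets]\label{lem-level}
Fix $K$. For large $d$ and $|y|\le K$, the law $\pi(\cdot\,|\,Y=y)$ satisfies a Poincar\'e inequality for the tangential gradient, with a constant independent of $d$ and $y$.
\end{lemma}
\begin{proof}
The level set is a convex hypersurface whose principal curvatures are at least $k=m/\max g\ge C^{-1}d^{-1/2}$. By the Gauss equation, its Ricci curvature is at least $(d-2)k^2$. Lichnerowicz's theorem \citep[Section~4.8]{BGL} then gives the surface measure a spectral gap of at least $(d-1)k^2\ge C^{-1}$. The conditional law has density proportional to $1/g$. By \eqref{eq-gU}, $\max g/\min g\le\sqrt{M/m}$ on the level set, so the Poincar\'e constant changes by at most this factor.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-dependent}}

Put $F=\cL U/\sqrt d+Y/\varsigma^2=O(1)$. By Lemma~\ref{lem-Yhat}, \eqref{eq-goal} amounts to $F\sim0$.

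For smooth $\psi$ with $\psi$ and $\psi'$ bounded, Gaussian integration by parts in the limit gives
\[\E[F\psi(Y)]=-\E[|N|^2\psi'(Y)]+\varsigma^{-2}\E[Y\psi(Y)]\longrightarrow0.\]
Since the limit law is continuous, $G(y):=\E[F;Y\le y]$ tends to zero locally uniformly. Let $\eta$ be the density of $Y$, and put $j(y)=\eta(y)\E[|N|^2\,|\,Y=y]$. By the divergence theorem,
\[j(y)=\E[\cL U/\sqrt d\,;Y\le y]=G(y)-\varsigma^{-2}\E[Y;Y\le y].\]
So $j$ converges locally uniformly to the $N(0,\varsigma^2)$ density. On compact sets and for large $d$, $j$ and $\eta$ are therefore bounded above and below. The functions $G'/\eta$ and $j'/\eta$ are conditional expectations of $O(1)$ variables, so they are bounded in $L^2(\eta)$.

Fix $\vartheta\in C_c^\infty(\R)$, and put $\beta=\vartheta G/j$ and $b^\parallel=\beta(Y)N$. Then $\beta\to0$ uniformly, and $\beta'$ is bounded in $L^2(\eta)$. Hence $\|b^\parallel\|_2\to0$, and
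\[\divp b^\parallel=\beta'(Y)|N|^2+\beta(Y)\,\cL U/\sqrt d\]
is bounded in $L^2$. Its conditional mean given $Y=y$ is $(\beta j)'/\eta=(\vartheta G)'/\eta$. This is also the conditional mean of
\[F_0=\vartheta(Y)F+(\vartheta'G/\eta)(Y).\]

Thus $F_0-\divp b^\parallel$ is bounded in $L^2$, is centered on every level set, and vanishes unless $Y\in\operatorname{supp}\vartheta$. By Lemma~\ref{lem-level},
\[\big|\E[(F_0-\divp b^\parallel)\phi]\big|\le C\,\|\nabla\phi-(n|\nabla\phi)n\|_2,\qquad\phi\in C_c^\infty.\]
The Riesz representation theorem gives $F_0-\divp b^\parallel=\divp b^\perp$, with $b^\perp\perp N$ and $\|b^\perp\|_2\le C$. Lemma~\ref{lem-rough}, applied to $b^\perp+b^\parallel$, shows that $F_0\sim0$.

Since $\vartheta'G/\eta\to0$ uniformly, $\vartheta(Y)F\sim0$. Finally, $\limsup_d\|(1-\vartheta(Y))F\|_1\to0$ as $\vartheta\uparrow1$. So $F\sim0$. \qed

\subsection{Proof of Theorem~\ref{thm-Gaussian}}

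After normalization $\tr H=d$, and $U=(x|Hx)/2$. The bounds \eqref{eq-static} follow from moment estimates for Gaussian quadratic forms. A fixed positive fraction of the eigenvalues are at least $1/2$, so also $d/g^2=O(1)$. Put
\[\Xi_1=\sqrt d\,\big((v|Hv)-1\big),\qquad\Xi_2=\sqrt d\,(g^2/d-1).\]
The variables $\Xi_2$ and $Y$ do not jump, and their time derivatives are $O(d^{-1/2})$. The variable $\Xi_1$ is constant between jumps. At a bounce,
\[v'-v=O(d^{-1/2})\,n+O(1/d)\,e+O(d^{-1/2})\,\epsilon,\]
while $(n|Hv)$ and $(\epsilon|Hv)$ are $O(d^{-1/2})$. So $\Xi_1$ jumps by $O(d^{-1/2})$. All three variables are therefore slow, and \eqref{eq-LY} gives $d\,L\widehat Y\sim\lambda(\Xi_1-\Xi_2)$.

Let $y=Hx-x$ and $\chi=\sqrt d\,(v|y)$. Then $\|\chi\|_2^2=\E|y|^2\le2d+2\tr H^{-1}=o(d^2)$. Between jumps $\dot\chi=\Xi_1$, and $g\,(n|y)=g^2-2U=\sqrt d\,(\Xi_2-2Y)$. A bounce changes the conditional mean of the tangential part of $\chi$ by $|y|\cdot O(1/d)=o(1)$. Hence
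\begin{align*}
L\chi&=\Xi_1-\sqrt d\,R_+(\E W+w)(n|y)+o(1)\\
&=\Xi_1-R_+\big(\sqrt{\pi/2}+R\big)(\Xi_2-2Y)+o(1).
\end{align*}
We have $\gamma\big(r_+(\sqrt{\pi/2}+r)\big)=1$. So Lemma~\ref{lem-avg}(a),(c) gives $\Xi_1-\Xi_2\sim-2Y$. This is \eqref{eq-goal} with $\varsigma^2=1/2$. \qed

\section{Proofs of the Efficiency Results}\label{app-D}

\begin{proof}[Proof of Theorem~\ref{thm-OU}]
The function $C$ is the Laplace transform of the spectral measure of $u_0$. It is exponential exactly when $u_0$ is an eigenvector of $\cG$. By Doob's theorem, this is also the condition for the stationary Gaussian process to be Markov. From \eqref{eq-forms}, $\cE(u_0,f)=Dc(f)$. So the condition is that, for some $\theta>0$,
\begin{equation}\label{eq-eigen}
c(f)=\theta\ip f{u_0}\qquad\text{for all }f\in\cK.
\end{equation}
In (R2) this is automatic.

In (R3), \eqref{eq-eigen} says that $u'^2-u''=\theta u_0$. Differentiation then shows that $J=(u'^2-\theta u_0-\theta/2)e^{-2u}$ is constant. The function $Je^{2u}$ has polynomial growth, so it is $\pi_1$-integrable, whereas $\int e^u\,\dd x=\infty$. Hence $J=0$ and $u''=\theta/2$. Conversely, a quadratic $u$ satisfies the equation.

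In (R1), normalize $\min u=0$. As in \eqref{eq-c}, condition \eqref{eq-eigen} says that $\ip F{p^2-1}=\theta\ip F{u_0}$ for all $F\in\ker A$. Take $F=e^{-zh}$ and put $\Phi(z)=\pi_1(e^{-zu})$. The identity becomes
\[-\frac z{1+z}=\theta\Big(-\frac{\Phi'(z)}{\Phi(z)}-\pi_1(u)\Big),\qquad z\ge0.\]
As $z\to\infty$, $-\Phi'/\Phi\to\min u=0$. So $\theta\pi_1(u)=1$, and integration gives $\Phi(z)=(1+z)^{-1/\theta}$. Thus $u$ is of Gamma type.

Conversely, let $u$ be of Gamma type. The identity then holds for every $F=e^{-zh}$, and by density for every square integrable function of $h$. A critical value $y>0$ would give $\{|u-y|\le\delta\}$ measure at least $C^{-1}\sqrt\delta$, which contradicts the power law. Between two distinct minimizers there would be such a critical value. So $u$ has a single critical point, $\mathsf T$ has a single edge, and every element of $\ker A$ is a function of $h$. This proves \eqref{eq-eigen}.
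\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-optimal}]
The spectral measure of $u_0$ has mass $\varsigma^2$ and first moment $\cE(u_0)=D$. Jensen's inequality gives the first bound, with equality exactly when $C$ is exponential. In (R3), the quantity squared in \eqref{eq-D} equals
\[\E\big[1-\varrho\tau+\varrho^2\tau^2/2-e^{-\varrho\tau}\big]>0,\]
so $D<\lambda$. In (R1) and (R2), $D=\lambda$. The equality cases now follow from Theorem~\ref{thm-OU}.
\end{proof}

\end{document}
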